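\documentclass[a4paper,10pt,notitlepage]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\Prob}{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{The rate of convergence of the density of states\\ of random quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The density of states of a ring of $n$ qubits with random nearest-neighbour couplings is known to become Gaussian as $n\to\infty$. We show that the rate is exactly $1/n$: for the characteristic function, for the integrated density of states (uniformly, with the sharp constant), and in total variation. For the integrated density of states the same rate holds for a class of non-Gaussian couplings, for individual normalised Hamiltonians, in two dimensions, and at each fixed energy on any graph of bounded degree. The main step is a bound on the spectral form factor that holds up to times proportional to the length of the chain.
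\end{abstract}

\section{Introduction}
Keating, Linden and Wells \cite{KLW} studied a ring of $n$ qubits in which each of the nine couplings between two neighbours has an independent Gaussian coefficient. They proved that the averaged density of states tends to the standard normal law, and that for even $n$ its characteristic function lies within $(4\sqrt2+9)t^2/\sqrt n$ of $\e^{-t^2/2}$. They left the true rate open. Their computations for a free-fermion chain suggested an error of order $1/n$ in the integrated density of states, and they asked whether the generic chain might instead converge on the scale $2^{-n}$ of the level spacing. Further numerical work is in \cite{Wells}.

The limit theorem has since been extended to fixed Hamiltonians \cite{KLW2} (see also the earlier \cite{HMH}) and to general graphs. For the latter, Erd\H{o}s and Schr\"oder \cite{ES} showed that each fixed moment converges at a rate given by the maximal degree divided by the number of edges. Known rates for the distribution itself are slower. Buzinski and Meckes \cite{BM} obtained $n^{-1/4}$ in the bounded-Lipschitz metric for the average, and $n^{-1/6}$ for individual samples. The strongest result we know is the Berry--Esseen bound $O(n^{-1/2})$ for bounded local Hamiltonians in product states, due to Cramer, Brand\~ao, Gu\c{t}\u{a}, Alhambra and Scandi \cite[Theorem 1]{CBGAS}, following \cite{RCA,WA}. It cannot be improved in that generality, because the spectrum may be an arithmetic progression.

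We prove here that for the random ring the rate is $1/n$. If $F_n$ is the averaged integrated density of states, and $\Phi$ and $\varphi$ are the standard normal distribution function and density, then
\begin{equation}
F_n(x)=\Phi(x)+\frac{4}{27n}(x^3-3x)\varphi(x)+O\big(n^{-3/2}\big)
\end{equation}
uniformly in $x$. We also obtain an expansion of the density itself, and one for individual Hamiltonians which confirms the free-fermion observation in \cite{KLW}.

The correction is the first Edgeworth term and can be guessed from the fourth moment, a quantity whose role for spin chains was stressed in \cite{ME}. The difficulty is in proving that it is the whole error. In the units of the couplings, an error $o(n^{-1/2})$ means that the levels do not bunch on scales much finer than a single coupling. In classical probability this comes from Cram\'er's condition, applied to each factor of the characteristic function. Here there is no such product, and perturbative methods stop at times of order one, whereas times beyond $\sqrt n$ are needed. We reach times of order $n$ by bounding the trace of the evolution operator by its partial traces, whose norms do factorise outside the Lieb--Robinson light cone.

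Section \ref{model} defines the ensembles. Section \ref{results} contains the limit theorems and their extensions to other coupling laws, other graphs and individual Hamiltonians. The bound on the spectral form factor is proved in Section \ref{sff}, and Section \ref{dis} lists what remains open. Two standard tools are proved in the appendices in the form we need.

\section{Random matrix ensembles}\label{model}
Let $\sigma_j^{(a)}$, $a=1,2,3$, be the Pauli matrices acting on qubit $j$ of $(\mathbb C^2)^{\otimes n}$. The basic ensemble of \cite{KLW} is
\begin{equation}\label{ring}
H_n=\frac1{\sqrt{9n}}\sum_{j=1}^n\sum_{a,b=1}^3\xi_{a,b,j}\,\sigma_j^{(a)}\sigma_{j+1}^{(b)}
\end{equation}
with cyclic labels and independent standard normal $\xi_{a,b,j}$. We take $n\ge3$, of either parity.

It is convenient to treat its variants at the same time. Let $\Gamma_n$ be a graph on the $n$ qubits. Let $P_1,\dots,P_N$ be distinct \emph{terms}, each of the form $\sigma_j^{(a)}\sigma_k^{(b)}$ with $(j,k)$ an edge, or of the form $\sigma_j^{(a)}$. Every qubit is assumed to be acted on by some term. Put
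\begin{equation}\label{general}
G=\sum_{i=1}^N\xi_iP_i,\qquad H=\frac{G}{\sqrt N}
\end{equation}
where the $\xi_i$ are independent copies of a variable $\xi_1$ with mean zero and variance one. We call the couplings \emph{regular} if $\e^{c|\xi_1|}$ is integrable for some $c>0$, and $\xi_1$ has a density $p$ such that $xp(x)$ is of bounded variation. The normal, uniform and Laplace laws are regular.

Angular brackets denote the ensemble average and $\tr=2^{-n}\Tr$. We write $\|M\|$ for the operator norm and $\|M\|_2^2=\tr M^\dagger M$. The density of states $\mu_n$ is the probability measure with characteristic function
\begin{equation}
\psi_n(t)=\langle Z(t)\rangle,\qquad Z(t)=\tr\e^{\im tH}
\end{equation}
and $F_n$ is its distribution function. The Hermite polynomials that occur are $h_2=x^2-1$, $h_3=x^3-3x$ and $h_4=x^4-6x^2+3$.

Let $\theta$ be the fraction of the $N^2$ ordered pairs of terms that anticommute, and let $m_4=\langle\xi_1^4\rangle$. The first, third and fifth moments of $\mu_n$ vanish: a word of one of these lengths in which no index occurs exactly once reduces to $\pm P_i$, which is traceless. The variance is one. Counting words of length four gives $\langle\tr G^4\rangle=Nm_4+3N(N-1)-2\theta N^2$, so the fourth cumulant is
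\begin{equation}\label{kappa}
\kappa=\frac{m_4-3}{N}-2\theta
\end{equation}
In \eqref{ring} each term anticommutes with $4$ terms on its own edge and $6$ on each adjacent edge. Hence $\theta=\frac{16}{9n}$ and $\kappa=-\frac{32}{9n}$ for $H_n$.

We call the graphs $\Gamma_n$ \emph{$d$-dimensional} if every ball of radius $r$, $1\le r\le n^{1/d}$, has between $C^{-1}r^d$ and $Cr^d$ vertices. Rings, open chains, and boxes and tori of equal sides in $\mathbb Z^d$ are examples. Apart from Theorem \ref{char}, all results concern one of three cases, each with its own length $L$:
\begin{center}
\begin{tabular}{llll}
(I) & $\Gamma_n$ of bounded degree, & regular couplings, & $L=\log n$;\\
(II) & $\Gamma_n$ one-dimensional, & regular couplings, & $L=n$;\\
(III) & $\Gamma_n$ $d$-dimensional, & normal couplings, & $L=n^{1/d}$.
\end{tabular}
\end{center}
In each case $n/2\le N\le Cn$ and $|\kappa|\le C/n$. Also, each term overlaps (shares a qubit with) at most a constant number $D$ of terms, itself included. The positive constants $c,C$ may change from line to line. They depend only on the degree and growth constants, on the law of $\xi_1$, and on the exponent $\beta$ where one appears. In these three cases $n$ is taken sufficiently large.

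\section{Central limit theorem}\label{results}
We begin with the characteristic function, for which no assumption on the graph is needed.

\begin{theorem}[Sharp bound for the characteristic function]\label{char}
For any ensemble \eqref{general} with normal couplings and all real $t$,
\begin{equation}\label{charbound}
\Big|\psi_n(t)-\e^{-t^2/2}\Big|\le\frac\theta3\Big(t^2-2+2\e^{-t^2/2}\Big)\le\frac\theta3\min\Big\{t^2,\frac{t^4}4\Big\}
\end{equation}
In particular, for $H_n$ the left-hand side is at most $16t^2/(27n)$.
\end{theorem}

By \eqref{kappa}, $\psi_n(t)-\e^{-t^2/2}=-\theta t^4/12+O(t^6)$ as $t\to0$, so the constant $\theta/3$ cannot be lowered. The proof derives a differential equation for $\psi_n$, in the manner of Tikhomirov \cite{Tik}, by Gaussian integration by parts.

\begin{proof}
Integrating by parts in each $\xi_i$ and using Duhamel's formula,
\begin{equation}
\psi_n'(t)=-\frac tN\sum_{i=1}^N\Big\langle\int_0^1g_i(u)\di u\Big\rangle,\qquad
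g_i(u)=\tr\Big(P_i\e^{\im utH}P_i\e^{\im(1-u)tH}\Big)
\end{equation}
Here $g_i(0)=g_i(1)=Z(t)$. In an eigenbasis of $H$,
\begin{equation}
|g_i''(u)|\le t^2\,2^{-n}\sum_{k,l}|(P_i)_{kl}|^2(\lambda_k-\lambda_l)^2=t^2\|[H,P_i]\|_2^2
\end{equation}
The trapezoidal rule therefore gives $|\int_0^1g_i-Z(t)|\le t^2\|[H,P_i]\|_2^2/12$. The mean of $\|[H,P_i]\|_2^2$ is $4/N$ times the number of terms that anticommute with $P_i$. So $|\psi_n'(t)+t\psi_n(t)|\le\theta|t|^3/3$, and
\begin{equation}
\big|\e^{t^2/2}\psi_n(t)-1\big|\le\frac\theta3\int_0^{|t|}s^3\e^{s^2/2}\di s=\frac\theta3\Big((t^2-2)\e^{t^2/2}+2\Big)
\end{equation}
This is the first inequality, and the second is elementary.
\end{proof}

The main result concerns the distribution itself.

\begin{theorem}[Rate of convergence for the ring]\label{main}
The density of states of $H_n$ has a density $\rho_n$, and
\begin{align}
&\sup_x\Big|F_n(x)-\Phi(x)-\frac4{27n}h_3(x)\varphi(x)\Big|\le\frac C{n^{3/2}}\\
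&\Big|\rho_n(x)-\Big(1-\frac4{27n}h_4(x)\Big)\varphi(x)\Big|\le\frac C{n^2}\qquad\text{for }|x|\ge\frac{C\sqrt{\log n}}n\\
&\int_{\mathbb R}|\rho_n(x)-\varphi(x)|\di x\le\frac Cn
\end{align}
\end{theorem}

\begin{corollary}[Optimality]
For $H_n$,
\begin{equation}
\lim_{n\to\infty}n\sup_x|F_n(x)-\Phi(x)|=\frac4{27}\max_x|h_3(x)\varphi(x)|=0.0815\ldots
\end{equation}
The total variation distance, which dominates this supremum, is therefore also of exact order $1/n$.
\end{corollary}

Theorem \ref{main} is the case $L=n$, $\kappa=-\frac{32}{9n}$ of the following statement. We write $\varphi_\kappa=(1+\frac\kappa{24}h_4)\varphi$.

\begin{theorem}[General form]\label{gen}
In each of the cases (I)--(III),
\begin{equation}\label{a}
\sup_x\Big|F_n(x)-\Phi(x)+\frac\kappa{24}h_3(x)\varphi(x)\Big|\le\frac C{\sqrt n\,L}
\end{equation}
If the couplings are normal, then $\mu_n$ has a density $\rho_n$, and
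\begin{align}
&|\rho_n(x)-\varphi_\kappa(x)|\le Cn^{-2}\qquad\text{for }|x|\ge C\sqrt{\log n}/L\label{b}\\
&\int_{\mathbb R}|\rho_n(x)-\varphi(x)|\di x\le C/L\label{c}
\end{align}
\end{theorem}

The proof has two inputs. The first controls short times. It is a standard cluster expansion bound and is proved in Appendix \ref{cluster}.

\begin{lemma}[Short times]\label{short}
There is $\epsilon_0>0$, depending only on $D$, with the following property. Let the $\xi_i$ be any independent variables, possibly constants, with $\langle\e^{z_0|\xi_i|}\rangle\le1+\epsilon_0$ for all $i$. Then $\log\langle\tr\e^{zG}\rangle$ is analytic and bounded in modulus by $N$ on $|z|<z_0$. Consequently, for $|z|\le z_0/2$, the terms of order $q$ and higher in its Taylor series sum to at most $2N|z/z_0|^q$ in modulus.
\end{lemma}

The second controls long times and is proved in Section \ref{sff}.

\begin{theorem}[Decay of the spectral form factor]\label{decay}
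In each of the cases (I)--(III), for every $\beta>0$ there is $c>0$ such that, for all large $n$,
\begin{equation}
K(\tau):=\Big\langle\big|\tr\e^{\im\tau G}\big|^2\Big\rangle\le n^{-\beta}\qquad\text{for }n^{-1/3}\le|\tau|\le cL
\end{equation}
\end{theorem}

Together these determine $\mu_n$ down to the scale $1/(\sqrt nL)$. Finer scales are then handled by averaging over the overall size of the couplings, which smooths the spectrum everywhere except near zero. This last step is in the spirit of Wegner's estimate \cite{Wegner}.

\begin{proof}[Proof of Theorem \ref{gen}]
Let $t_0=\sqrt Nn^{-1/3}$ and $T=c\sqrt NL$, with $c$ so small that Theorem \ref{decay} gives
\begin{equation}\label{large}
\langle|Z(t)|\rangle\le n^{-10}\qquad\text{for }t_0\le|t|\le2T
\end{equation}
Note that $T\le Cn^{3/2}$. Lemma \ref{short} applies with a constant $z_0$. For $|t|\le t_0$ it gives $\log\psi_n(t)=-t^2/2+\kappa t^4/24+O(t^6/n^2)$, and the last two terms are $O(t^4/n)=o(1)$. With $g(t)=(1+\kappa t^4/24)\e^{-t^2/2}$, the Fourier transform of $\varphi_\kappa$, we obtain
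\begin{equation}\label{small}
|\psi_n(t)-g(t)|\le Cn^{-2}(t^6+t^8)\e^{-t^2/2}\qquad\text{for }|t|\le t_0
\end{equation}
The same lemma at $z=\pm N^{-1/2}$ gives $\langle\tr\e^{\pm H}\rangle\le C$, whence
\begin{equation}\label{tail}
\mu_n\big(\{|x|>2\log n\}\big)\le Cn^{-2}
\end{equation}

\emph{Proof of \eqref{a}.} Esseen's inequality \cite[Section XVI.3]{Feller} states that
\begin{equation}\label{esseen}
\sup_x\Big|F_n(x)-\int_{-\infty}^x\varphi_\kappa\Big|\le\frac1\pi\int_{-T}^T\frac{|\psi_n(t)-g(t)|}{|t|}\di t+\frac{24\sup|\varphi_\kappa|}{\pi T}
\end{equation}
By \eqref{large} and \eqref{small} the integral is $O(n^{-2})$. Since $(h_3\varphi)'=-h_4\varphi$, this proves \eqref{a}.

\emph{Radial averaging.} Now let the couplings be normal, and let $|\xi|$ be the Euclidean length of the vector of couplings. Then $H=R\widehat H$, where $R=|\xi|/\sqrt N$ and $\widehat H=G/|\xi|$ are independent. The density of $R$ is $f(u)=c_Nu^{N-1}\e^{-Nu^2/2}$ for $u>0$, with $f=0$ otherwise, and $\Prob(R\notin[\frac12,2])\le\e^{-cN}$.

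Let $\nu$ be the averaged density of states of $\widehat H$. It has no atom at zero, because $\det G$ is a non-zero polynomial in the couplings. Therefore $\mu_n$ has the density
\begin{equation}
\rho_n(x)=\int Q(x,y)\di\nu(y),\qquad Q(x,y)=\frac{f(x/y)}{|y|}=\frac{k(y/x)}{|x|}\qquad(x\ne0)
\end{equation}
where $k(u)=c_Nu^{-N}\e^{-N/(2u^2)}$ for $u>0$ and $k=0$ otherwise.

Fix a smooth even function $0\le\chi\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Let $q_T$ be the function with Fourier transform $\chi(t/T)$, and define
\begin{equation}
\rho_{n,T}(x)=\int Q(x,y)\,(\nu*q_T)(y)\di y=\big\langle R^{-1}(\nu*q_T)(x/R)\big\rangle
\end{equation}
The Fourier transform of $\rho_{n,T}$ is $\langle Z(t)\chi(Rt/T)\rangle$. For $|t|\le t_0$ this differs from $\psi_n(t)$ by at most $\Prob(R>2)$. For $t_0\le|t|\le2T$ it is at most $n^{-10}$ in modulus. The integral of its modulus over $|t|\ge2T$ is at most $2T\langle R^{-1}1_{R\le1/2}\rangle$, which is exponentially small. Fourier inversion and \eqref{small} give
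\begin{equation}\label{low}
\sup_x|\rho_{n,T}(x)-\varphi_\kappa(x)|\le Cn^{-2}
\end{equation}
It remains to estimate
\begin{equation}\label{high}
\rho_n(x)-\rho_{n,T}(x)=\int\Big(Q(x,y)-\int Q(x,y+u)q_T(u)\di u\Big)\di\nu(y)
\end{equation}

\emph{Proof of \eqref{b}.} Put $\hat k(s)=\int\e^{\im su}k(u)\di u$. By Fourier inversion in $y$, the integrand in \eqref{high} is bounded by
\begin{equation}\label{hightwo}
\frac1{\pi|x|}\int_{|x|T/2}^\infty|\hat k(s)|\di s
\end{equation}
For $s>0$ and $0<\omega\le\frac14$, rotate the contour in $\hat k$ to $u=v\,\e^{\im\omega}\sqrt{\cos2\omega}$, $v>0$. Using $\cos2\omega\ge\e^{-4\omega^2}$ and $\sin\omega\sqrt{\cos2\omega}\ge\omega/2$, we find
\begin{equation}
|\hat k(s)|\le\e^{2N\omega^2}\int_0^\infty k(v)\e^{-sv\omega/2}\di v=\e^{2N\omega^2}\big\langle R^{-1}\e^{-s\omega/(2R)}\big\rangle
\end{equation}
Take $s_1=32\sqrt{N\log n}$ and $\omega=s_1/(16N)$. Then
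\begin{equation}
\int_{s_1}^\infty|\hat k(s)|\di s\le\frac2\omega\e^{2N\omega^2}\Big(\e^{-s_1\omega/4}+\Prob(R>2)\Big)\le Cn^{-7}
\end{equation}
So \eqref{hightwo} is $O(n^{-6})$ whenever $|x|\ge2s_1/T$. Together with \eqref{low} this proves \eqref{b}.

\emph{Proof of \eqref{c}.} For fixed $y\ne0$, $Q(\cdot,y)$ is the density of $Ry$. With $R=x/y$, direct differentiation gives
\begin{equation}
y^2\,\partial_y^2Q=\big(N^2(R^2-1)^2+N-3NR^2\big)Q
\end{equation}
Since $NR^2$ has mean $N$ and variance $2N$, it follows that $\int|\partial_y^2Q|\di x\le6N/y^2$. Hence
\begin{equation}
\int|Q(x,y+u)+Q(x,y-u)-2Q(x,y)|\di x\le\min\{4,\,24Nu^2/y^2\}
\end{equation}
where we use Taylor's theorem if $|u|\le|y|/2$ and the trivial bound otherwise. The function $q_T$ is even, has integral one, and satisfies $\int|q_T|\le C$ and $\int u^2|q_T|\le C/T^2$. With $x_0=\sqrt N/T=1/(cL)$, equation \eqref{high} therefore yields
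\begin{equation}
\int|\rho_n-\rho_{n,T}|\di x\le C\int\min\{1,x_0^2/y^2\}\di\nu(y)
\end{equation}
By \eqref{a}, $\nu([-y,y])\le\mu_n([-2y,2y])/\Prob(R\le2)\le Cy$ for $y\ge x_0$. Summing over dyadic intervals bounds the right-hand side by $Cx_0$. Now use this and \eqref{low} on $|x|\le2\log n$, and \eqref{tail} elsewhere. The result is $\int|\rho_n-\varphi_\kappa|\le C/L$, and $\int|\varphi_\kappa-\varphi|\le C/n$ completes the proof.
\end{proof}

\subsection{Universality}\label{uni}
Case (II) of Theorem \ref{gen} shows that the rate survives a change of the coupling law. Only the constant changes, and only through the fourth moment.

\begin{corollary}[Regular couplings]
If the coefficients in \eqref{ring} have any regular law, symmetric or not, then uniformly in $x$
\begin{equation}
F_n(x)=\Phi(x)+\frac{35-m_4}{216\,n}h_3(x)\varphi(x)+O\big(n^{-3/2}\big)
\end{equation}
\end{corollary}

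Some smoothness of the law is needed in Theorem \ref{gen}. For $G=\sum_j\pm\sigma_j^{(3)}$ the density of states is binomial, and the error is of order $n^{-1/2}$.

\subsection{More general graphs and local terms}\label{geo}
Let $H_n^{(\Gamma)}$ have normal couplings and all nine terms on each of the $e_n$ edges of $\Gamma_n$, and let $d_j\ge1$ be the degrees. A term on the edge $(j,k)$ anticommutes with $4+6(d_j-1)+6(d_k-1)$ others, so
\begin{equation}
\theta=\frac2{3e_n^2}\sum_{j=1}^nd_j^2-\frac8{9e_n}\ge\frac4{9e_n}
\end{equation}
Theorem \ref{char} applies to every such graph. The graphs considered in \cite{KLW} are those of bounded degree, and for all of these the sharp correction holds at every fixed energy.

\begin{corollary}[Graphs of bounded degree]\label{graphs}
If the degrees are bounded, the density of states of $H_n^{(\Gamma)}$ converges to the standard normal law in total variation, and for each fixed $x$
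\begin{equation}\label{pointwise}
F_n(x)=\Phi(x)+\frac\theta{12}h_3(x)\varphi(x)+O\big(n^{-2}\log n\big)
\end{equation}
If $\Gamma_n$ is one- or two-dimensional, then $\sup_x|F_n(x)-\Phi(x)|$ is of exact order $1/n$.
\end{corollary}

\begin{proof}
The first claim is \eqref{c} in case (I). For $x>0$, integrate \eqref{b} over $[x,2\log n]$ and use \eqref{tail}; this is allowed for large $n$ because $\sqrt{\log n}/L\to0$. The measure $\mu_n$ is symmetric and has no atoms, which settles $x\le0$. In the last claim the upper bound is \eqref{a} in case (III), and the lower bound is \eqref{pointwise} at $x=1$.
\end{proof}

Local terms are already allowed in \eqref{general}. For example, the ensemble $H_n^{(local)}$ of \cite{KLW} adds all $3n$ terms $\sigma_j^{(a)}$ to the ring. Each two-qubit term then anticommutes with $20$ others and each local term with $14$, so $\theta=\frac{37}{24n}$. Theorem \ref{main} holds for it with $\frac{37}{288}$ in place of $\frac4{27}$.

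\subsection{Individual Hamiltonians}\label{ind}
The variance $\tr H^2$ of a single sample fluctuates by order $n^{-1/2}$. We therefore normalise it, as in the computations of \cite{KLW}, and consider $\widehat H=G/|\xi|$. Let $\widehat F_n(x)$ be the fraction of its eigenvalues not exceeding $x$, and put $\hat\kappa_3=\tr\widehat H^3$ and $\hat\kappa_4=\tr\widehat H^4-3$.

\begin{theorem}[Expansion without averaging]\label{quenched}
In each of the cases (I)--(III) and for every $\beta>0$, with probability at least $1-Cn^{-\beta}$,
\begin{equation}
\sup_x\Big|\widehat F_n(x)-\Phi(x)+\Big(\frac{\hat\kappa_3}6h_2(x)+\frac{\hat\kappa_4}{24}h_3(x)\Big)\varphi(x)\Big|\le C\Big(\frac{\log^5n}{n^{3/2}}+\frac1{\sqrt n\,L}\Big)
\end{equation}
\end{theorem}

\begin{proof}
Each of the following holds with probability at least $1-Cn^{-\beta}$:
\begin{equation}
\begin{gathered}
\max_i|\xi_i|\le C\log n,\qquad N/2\le|\xi|^2\le2N,\qquad|\tr G^3|\le N^{3/4},\\
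\int_{n^{-1/3}}^{cL}\big|\tr\e^{\im\tau G}\big|\,\frac{\mathrm d\tau}\tau\le n^{-2}
\end{gathered}
\end{equation}
The first two follow from the exponential moment. The last follows from Markov's inequality and Theorem \ref{decay} with exponent $2\beta+6$. For the third, $\tr G^3$ is a sum, with bounded coefficients, of $O(N)$ monomials $\xi_i\xi_j\xi_l$ with distinct indices and connected supports. These can be split into boundedly many classes of independent centred variables, so $\langle(\tr G^3)^{2q}\rangle\le C_qN^q$ for every $q$.

Fix couplings with these four properties and apply Lemma \ref{short} to them as constants, with $z_0=c/\log n$. For $|t|\le|\xi|n^{-1/3}$ this gives
\begin{equation}
\log\tr\e^{\im t\widehat H}=-\frac{t^2}2+\frac{\hat\kappa_3}6(\im t)^3+\frac{\hat\kappa_4}{24}t^4+O\big(|t|^5n^{-3/2}\log^5n\big)
\end{equation}
Here $|\hat\kappa_3|\le Cn^{-3/4}$, and $|\hat\kappa_4|\le Cn^{-1}\log^4n$ by Cauchy's estimate. The last three terms are thus $o(1)$, and exponentiating gives
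\begin{equation}
\tr\e^{\im t\widehat H}=\e^{-t^2/2}\Big(1+\frac{\hat\kappa_3}6(\im t)^3+\frac{\hat\kappa_4}{24}t^4+O\big((|t|^5+t^8)n^{-3/2}\log^5n\big)\Big)
\end{equation}
Esseen's inequality with $T=c|\xi|L$ finishes the proof, the fourth property covering the range $|\xi|n^{-1/3}\le|t|\le T$.
\end{proof}

The free-fermion ensemble $H_n^{(JW)}$ of \cite{KLW} is $\widehat H$ for the open chain with normal couplings and the $5n-4$ terms $\sigma_j^{(a)}\sigma_{j+1}^{(b)}$, $a,b\in\{1,2\}$, and $\sigma_j^{(3)}$.

\begin{corollary}[Limit of the rescaled error]
In the supremum norm, as $n\to\infty$,
\begin{align}
n(\widehat F_n-\Phi)&\to\Big(\zeta h_2+\frac{19}{108}h_3\Big)\varphi&&\text{in distribution, for the ring \eqref{ring}}\\
n(\widehat F_n-\Phi)&\to\frac{11}{60}h_3\varphi&&\text{in probability, for }H_n^{(JW)}
\end{align}
where $\zeta$ is normal with mean zero and variance $2/243$.
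\end{corollary}

\begin{proof}
By Theorem \ref{quenched} it suffices to find the limits of $n\hat\kappa_3$ and $n\hat\kappa_4$. We have
\begin{equation}
\tr G^4-3|\xi|^4=-2\sum_i\xi_i^4-2\sum_{P_iP_l=-P_lP_i}\xi_i^2\xi_l^2+\Sigma
\end{equation}
where $\Sigma$ is a sum, with bounded coefficients, of $O(N)$ monomials in four distinct couplings. The right-hand side has mean $-2N(3+\theta N)$ and variance $O(N)$. Now $\theta N=16$ for the ring, and $\theta N\to8$ for $H_n^{(JW)}$. So $n\hat\kappa_4$ tends in probability to $-38/9$ and $-22/5$ respectively.

For the ring with $n\ge4$, only triples of terms on a single edge contribute to $\tr G^3$, and $\tr G^3=-6\sum_j\det(\xi_{a,b,j})_{a,b}$. The determinants are independent, with mean zero and variance $6$. Hence $-n\hat\kappa_3/6$ tends to a centred normal variable of variance $6/9^3=2/243$.

For $H_n^{(JW)}$, apply the anti-unitary map that reverses every $\sigma_j^{(a)}$, and then conjugate by $\prod_{j\text{ even}}\sigma_j^{(3)}$. This sends $G$ to $-G$, so $\hat\kappa_3=0$.
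\end{proof}

\section{Decay of the spectral form factor}\label{sff}
This section proves Theorem \ref{decay}; we may assume $\tau>0$. The idea is that $\tr\e^{\im\tau G}$ can be large only if $\e^{\im\tau G}$ has a large component acting trivially on every block of qubits. Distant blocks behave independently. A single block cannot return to the identity both at time $\tau$ and slightly later, and the randomness of the couplings makes those two times nearly indistinguishable.

For a set $X$ of qubits, let $X^r$ be the set of qubits within distance $r$ of $X$, and let
\begin{equation}
\Pi_XM=4^{-|X|}\sum_WWMW
\end{equation}
where $W$ runs over the tensor products of Pauli matrices and identities on $X$. This is the normalised partial trace over $X$. It is the orthogonal projection, for $\|\cdot\|_2$, onto the operators acting trivially on $X$, and it does not increase $\|\cdot\|$.

For $\Lambda\supset X$, let $G_\Lambda$ be the part of $G$ formed by the terms supported in $\Lambda$. Write $U(\tau)=\e^{\im\tau G_\Lambda}$ and $W(\tau)=U(\tau)WU(\tau)^\dagger$, and define
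\begin{equation}\label{adef}
a_{X,\Lambda}(\tau)=\|\Pi_XU(\tau)\|_2^2=4^{-|X|}\sum_W\tr\big(W\,W(\tau)\big),\qquad A_{X,\Lambda}=\langle a_{X,\Lambda}\rangle
\end{equation}
The quantity $a_{X,\Lambda}$ lies in $[0,1]$, is even in $\tau$, and decreases as $X$ grows. If $X$ and $\Lambda$ consist of all the qubits, then $A_{X,\Lambda}=K$. For a single qubit, $1-a_{X,\Lambda}$ is the influence of that qubit in the sense of Montanaro and Osborne \cite{MO}.

\subsection{Factorisation over distant blocks}
Put $v=2\e D$ and $\varepsilon(\tau,r)=2N(v\tau/r)^r$. The following averaged Lieb--Robinson bound is proved in Appendix \ref{LR}.

\begin{lemma}[Light cone]\label{cone}
Let $W$ be a fixed unitary supported in $X$. Let $r\ge1$ be an integer with $X^r\subset\Lambda$, and let $0\le v\tau\le r$. Then
\begin{equation}
\Big\langle\big\|W(\tau)-\e^{\im\tau G_{X^r}}W\e^{-\im\tau G_{X^r}}\big\|\Big\rangle\le\varepsilon(\tau,r)
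\end{equation}
\end{lemma}

\begin{lemma}[Factorisation]\label{factor}
Let $X_1,\dots,X_m$ be non-empty subsets of $X$ whose neighbourhoods $X_k^r$ are disjoint and contained in $\Lambda$. If $0\le v\tau\le r$, then
\begin{equation}
A_{X,\Lambda}(\tau)\le\prod_{k=1}^mA_{X_k,X_k^r}(\tau)+n\,\varepsilon(\tau,r)
\end{equation}
\end{lemma}

\begin{proof}
By monotonicity we may take $X=\bigcup_kX_k$. In \eqref{adef}, write $W=W_1\cdots W_m$ with $W_k$ supported in $X_k$, so that $W(\tau)=W_1(\tau)\cdots W_m(\tau)$. Replace each $W_k(\tau)$ by the evolution $\widetilde W_k$ of $W_k$ under $G_{X_k^r}$. All the factors are unitary, so by Lemma \ref{cone} the mean error is at most $m\varepsilon(\tau,r)$. The supports $X_k^r$ are disjoint, so the trace becomes $\prod_k\tr(W_k\widetilde W_k)$. These factors depend on disjoint sets of couplings, and so are independent. Averaging over the $W_k$ and the couplings gives the product.
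\end{proof}

\subsection{A single block}
The evolution $U(\tau)$ depends only on the vector $\tau\xi_\Lambda$, where $\xi_\Lambda$ lists the at most $C|\Lambda|$ couplings in $G_\Lambda$. For $s\ge0$, the total variation distance between the laws of $\tau\xi_\Lambda$ and $(\tau+s)\xi_\Lambda$ is at most
\begin{equation}\label{TV}
C|\Lambda|\,s/\tau\quad\text{(regular couplings)},\qquad C|\Lambda|^{1/2}s/\tau\quad\text{(normal couplings)}
\end{equation}
Indeed, on each half-line, scaling $\xi_1$ by $1+\delta$ translates $\log|\xi_1|$ by at most $\delta$. The density of this logarithm is $|x|p(x)$, which has bounded variation. So each coordinate contributes at most $C\delta$, and this gives the first bound. For a normal coordinate the relative entropy is $\delta+\delta^2/2-\log(1+\delta)\le\delta^2$, and Pinsker's inequality gives the second.

\begin{lemma}[One qubit]\label{one}
There are $c>0$ and $s_0\in(0,1]$ such that, whenever $\{j\}^1\subset\Lambda$,
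\begin{equation}
A_{\{j\},\Lambda}(\tau)\le\begin{cases}1-c\tau^2&0\le\tau\le s_0\\1-c|\Lambda|^{-2}&\tau\ge s_0\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta(s)=(1-a_{\{j\},\Lambda}(s))^{1/2}$. By \eqref{adef},
\begin{equation}
\eta(s)^2=\frac18\sum_{a=1}^3\big\|\sigma_j^{(a)}(s)-\sigma_j^{(a)}\big\|_2^2
\end{equation}
Since $\|W(s)-W\|_2=\|W(\tau+s)-W(\tau)\|_2$, the triangle inequality gives
\begin{equation}\label{triangle}
\eta(s)\le\eta(\tau)+\eta(\tau+s)
\end{equation}

Choose a term $P_i$ acting on $j$, and $W=\sigma_j^{(a)}$ anticommuting with it. The operators $P_lW$ are orthonormal, so $\|[G_\Lambda,W]\|_2\ge2|\xi_i|$. The norm of $[G_\Lambda,[G_\Lambda,W]]$ is at most $4(\sum|\xi_l|)^2$, where the sum runs over the boundedly many terms supported in $\{j\}^2$. Let $p_0=\Prob(|\xi_1|\ge\frac12)>0$. For a large enough constant $1/s_0$, the event
\begin{equation}
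E=\Big\{|\xi_i|\ge\tfrac12,\ \ \big\|[G_\Lambda,[G_\Lambda,W]]\big\|_2\le1/s_0\Big\}
\end{equation}
has probability at least $p_0/2$. On $E$, and for $0\le s\le s_0$, Taylor's theorem gives $\|W(s)-W\|_2\ge s-s^2/(2s_0)\ge s/2$, and so $\eta(s)\ge s/6$. This proves the first bound.

Now let $\tau\ge s_0$. Choose $s=c/|\Lambda|\le s_0$ so that the first quantity in \eqref{TV} is at most $p_0/4$. There is then a copy $\xi_\Lambda'$ of $\xi_\Lambda$ such that $(\tau+s)\xi_\Lambda=\tau\xi_\Lambda'$ with probability at least $1-p_0/4$. Let $\eta'$ be defined from this copy. With probability at least $p_0/4$ both this equality and $E$ hold, and then \eqref{triangle} reads $s/6\le\eta(\tau)+\eta'(\tau)$. Hence $2\langle\eta(\tau)\rangle\ge p_0s/24$. The second bound follows from $\langle\eta^2\rangle\ge\langle\eta\rangle^2$.
\end{proof}

For large blocks much more can be gained. The next lemma, an operator form of van der Corput's inequality, transfers decay at short times to an average near any later time.

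\begin{lemma}[From short to long times]\label{vdC}
For every $\tau$ and every $w>0$,
\begin{equation}
\Big(\frac1w\int_\tau^{\tau+w}A_{X,\Lambda}(s)\di s\Big)^2\le\frac2w\int_0^wA_{X,\Lambda}(s)^{1/2}\di s
\end{equation}
\end{lemma}

\begin{proof}
Let $B(s)=\Pi_XU(s)$ and $Y=\frac1w\int_\tau^{\tau+w}U(s)^\dagger B(s)\di s$. Then $\tr Y$ is the mean of $a_{X,\Lambda}$ over $[\tau,\tau+w]$, and
\begin{equation}
|\tr Y|^2\le\tr Y^\dagger Y=\frac1{w^2}\iint\tr\big(B(s)B(s')^\dagger U(s'-s)\big)\di s\di s'
\end{equation}
The operator $B(s)B(s')^\dagger$ acts trivially on $X$ and has norm at most one. We may therefore replace $U(s'-s)$ by $\Pi_XU(s'-s)$, and the integrand is at most $a_{X,\Lambda}(s'-s)^{1/2}$ in modulus. So $|\tr Y|^2\le\frac2w\int_0^wa_{X,\Lambda}(s)^{1/2}\di s$. Average, and apply Jensen's inequality on both sides.
\end{proof}

\subsection{Proof of Theorem \ref{decay}}
Let $V(r)$ be the largest number of vertices in a ball of radius $r$. By greedy selection, any set $X$ contains at least $|X|/V(2r)$ vertices whose balls of radius $r$ are disjoint.

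\emph{Moderate times.} Suppose that $V(2r)\le n^{1/6}$ and $n^{-1/3}\le\tau\le r/v$. Apply Lemma \ref{factor} to at least $n^{5/6}$ single qubits, and Lemma \ref{one} to each of them. This gives
\begin{equation}\label{moderate}
K(\tau)\le\big(1-cn^{-2/3}\big)^{n^{5/6}}+n\,\varepsilon(\tau,r)\le\e^{-cn^{1/6}}+2nN(v\tau/r)^r
\end{equation}
In case (I) we can take $r=\lfloor c_1\log n\rfloor$ with $c_1$ a small constant. For $\tau\le c\log n$, with $c$ small in terms of $c_1$ and $\beta$, the last term is at most $n^{-\beta-1}$. This proves the theorem in case (I).

In cases (II) and (III), with $d=1$ in the former, we can take $r=\lfloor c_1n^{1/(6d)}\rfloor$. Then \eqref{moderate} proves the claim for $\tau\le n^{1/(7d)}$.

\emph{Long times.} Let $n^{1/(7d)}\le\tau\le cn^{1/d}$ and $r=\lceil2v\tau\rceil$, where $c$ is small enough that $r\le n^{1/d}$. Let $X$ be any ball of radius $r$, and let $\Lambda=X^r$. We first bound $A_{X,\Lambda}(\tau)$.

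Put $\ell=\lceil\log n\rceil\le r$. The set $X$ contains $m\ge c'(r/\log n)^d$ vertices whose balls of radius $\ell$ are disjoint, and these balls lie in $\Lambda$. For $0\le s\le s_0$, Lemmas \ref{factor} and \ref{one} give
\begin{equation}
A_{X,\Lambda}(s)\le\e^{-c'ms^2}+2nN(v/\ell)^\ell\le\e^{-c'ms^2}+n^{-2}
\end{equation}
where $c'>0$ denotes constants that do not depend on $c$. Take $w=r^{1/4-d/2}$, which is less than $s_0$ for large $n$. The right-hand side in Lemma \ref{vdC} is then at most
\begin{equation}
\frac C{w\sqrt m}+\frac2n\le Cr^{-1/5}
\end{equation}
because $n^{1/(7d)}\le r\le n$. So there is some $s\in[0,w]$ with $A_{X,\Lambda}(\tau+s)\le Cr^{-1/10}$.

Since $0\le a_{X,\Lambda}\le1$, the difference between $A_{X,\Lambda}(\tau)$ and $A_{X,\Lambda}(\tau+s)$ is bounded by \eqref{TV}. As $|\Lambda|\le Cr^d$, that bound is $Crw/\tau\le Cr^{-1/4}$ in case (II) and $Cr^{d/2}w/\tau\le Cr^{-3/4}$ in case (III). Therefore
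\begin{equation}
A_{X,X^r}(\tau)\le Cr^{-1/10}\le n^{-1/(80d)}
\end{equation}

Finally, the graph contains at least $n/V(4r)$ disjoint balls of radius $2r$. If $c$ is small in terms of $\beta$, this number exceeds $80d(\beta+1)$. Lemma \ref{factor}, applied to the concentric balls of radius $r$, gives
\begin{equation}
K(\tau)\le n^{-\beta-1}+2nN\,2^{-r}\le n^{-\beta}
\end{equation}
which completes the proof.\qed

\section{Discussion and open questions}\label{dis}
The question about the speed of convergence in \cite{KLW} is answered by the results above. The rate is $1/n$ for $H_n$, for $H_n^{(local)}$ and for $H_n^{(JW)}$ alike. Its coefficient is determined by low moments, so it does not distinguish integrable from non-integrable chains.

Our method ends at the time when a light cone covers the whole graph, and this leaves two gaps, both near zero energy. First, the uniform error in \eqref{a} is $O(n^{-1/2-1/d})$ in dimension $d\ge3$, and $O(1/(\sqrt n\log n))$ on a general graph of bounded degree. We expect that $O(1/n)$ holds uniformly on these graphs too, but have proved it only at each fixed energy. Second, even for the ring we have no pointwise control of $\rho_n$ in the window $|x|\le C\sqrt{\log n}/n$, and we do not determine the constant in the total variation rate.

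The proof of Theorem \ref{decay} also uses both the independence and the smoothness of the couplings. It therefore covers neither the translation-invariant ensemble of \cite{KLW} nor the ring \eqref{ring} with a discrete coupling law.

\section*{Appendices}
\appendix
\section{Proof of Lemma \ref{short}}\label{cluster}
This is the usual convergence argument for polymer models \cite{KP}, in Dobrushin's inductive form \cite{Dob}; compare \cite{WA} for quantum systems.

For $S\subset\{1,\dots,N\}$ let $G_S=\sum_{i\in S}\xi_iP_i$ and $Y_S=\langle\tr\e^{zG_S}\rangle$. Put $w(S)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}Y_{S'}$, so that $Y_S=\sum_{S'\subset S}w(S')$. The weight $w(S)$ collects the words in the exponential series that use exactly the indices in $S$. Hence, for $|z|\le z_0$,
\begin{equation}
|w(S)|\le\prod_{i\in S}\big(\langle\e^{|z\xi_i|}\rangle-1\big)\le\epsilon_0^{|S|}
\end{equation}
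Join two indices when their terms overlap. Then $Y_S$, and so $w(S)$, factorises over the connected components of $S$. For $i\in S$, grouping by the component that contains $i$ gives
\begin{equation}
Y_S=Y_{S\setminus\{i\}}+\sum_\gamma w(\gamma)\,Y_{S\setminus\bar\gamma}
\end{equation}
Here $\gamma\subset S$ runs over the connected sets containing $i$, and $\bar\gamma$ is $\gamma$ together with its neighbours. There are at most $D^{2k}$ such sets of size $k$, and $|\bar\gamma|\le D|\gamma|$.

Take $\epsilon_0=1/(3\cdot2^DD^2)$. We claim that $Y_S\neq0$ and $|Y_S/Y_{S\setminus\{i\}}-1|\le\frac12$. If this holds for all smaller sets, then $|Y_{S\setminus\bar\gamma}/Y_{S\setminus\{i\}}|\le2^{D|\gamma|}$, and so
\begin{equation}
|Y_S/Y_{S\setminus\{i\}}-1|\le\sum_{k\ge1}\big(D^22^D\epsilon_0\big)^k=\tfrac12
\end{equation}
The claim follows by induction. Thus $\log\langle\tr\e^{zG}\rangle$ is a sum of $N$ analytic functions, each bounded by $\log2$. Cauchy's estimates give the bound on the Taylor remainder.\qed

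\section{Proof of Lemma \ref{cone}}\label{LR}
We use the Lieb--Robinson iteration \cite{LiebR}, arranged so that no coupling is met twice, as in the self-avoiding path bounds of Chen and Lucas \cite{CL}. See \cite{BEGG} for related bounds in disordered chains.

For an index set $S$ write $W_S(s)=\e^{\im sG_S}W\e^{-\im sG_S}$. If $S'\subset S$, Duhamel's formula gives
\begin{equation}
\|W_S(s)-W_{S'}(s)\|\le\sum_{l\in S\setminus S'}|\xi_l|\int_0^s\|[P_l,W_{S'}(u)]\|\di u
\end{equation}
Each $\xi_l$ here is independent of $W_{S'}(u)$, and $\langle|\xi_l|\rangle\le1$. Therefore
\begin{equation}\label{duhamel}
\big\langle\|W_S(s)-W_{S'}(s)\|\big\rangle\le\sum_{l\in S\setminus S'}\int_0^s\big\langle\|[P_l,W_{S'}(u)]\|\big\rangle\di u
\end{equation}

Let $f_k(s)$ be the maximum of $\langle\|[P_i,W_S(s)]\|\rangle$ over all $S$ and all terms $P_i$ at distance at least $k$ from $X$, with $f_k=0$ if there are none. Clearly $f_0\le2$. For $k\ge1$, obtain $S'$ from $S$ by removing the at most $D$ terms that overlap $P_i$. The removed terms are at distance at least $k-1$ from $X$. Moreover $P_i$ commutes with $W$ and with $G_{S'}$, and hence with $W_{S'}(s)$. So \eqref{duhamel} gives $f_k(s)\le2D\int_0^sf_{k-1}$, and by induction $f_k(s)\le2(2Ds)^k/k!$.

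A term that is not supported in $X^r$ is at distance at least $r$ from $X$. Apply \eqref{duhamel} once more, with $S$ and $S'$ the terms supported in $\Lambda$ and in $X^r$. The quantity to be estimated is then at most
\begin{equation}
N\int_0^\tau f_r(s)\di s\le\frac{2N(2D\tau)^{r+1}}{(r+1)!}\le2N\Big(\frac{v\tau}{r+1}\Big)^{r+1}\le\varepsilon(\tau,r)
\end{equation}
as required.\qed

\end{document}
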